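\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\cell}[1]{\langle #1\rangle}

\title{Bochner's Betti number bound for Forman curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forman defined curvature functions $F_p$ on the $p$-cells of a weighted quasiconvex cell complex, with $F_1$ playing the role of Ricci curvature. For $n\le3$, he proved that a combinatorial $n$-manifold with $F_1\ge0$ has first Betti number at most $n$. In this paper, we settle the remaining dimensions. We show that the bound fails for every $n\ge4$: there are closed cubical $n$-manifolds with $F_1=0$ and arbitrarily large first Betti number. On the other hand, we prove that the bound holds in all dimensions and for all weights if $F_p\ge0$ for $1\le p\le\lfloor n/2\rfloor$. Under this hypothesis, equality holds only for the torus, and it determines the cell structure up to dimension $\lfloor n/2\rfloor+1$. Finally, we give examples showing that the upper limit $\lfloor n/2\rfloor$ cannot be lowered in any dimension $n\ge4$.
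\end{abstract}

\tableofcontents

\section{Introduction}

One of the oldest topological consequences of a curvature bound is Bochner's theorem \cite{Bochner}. A closed Riemannian $n$-manifold of non-negative Ricci curvature satisfies $\beta_1\le n$, and it is a flat torus if $\beta_1=n$.

Forman carried Bochner's method over to weighted cell complexes \cite{Forman99,Forman03}. He split the Hodge Laplacian on $p$-chains into a non-negative operator and a diagonal operator. The latter defines a curvature function $F_p$ on the $p$-cells, and $F_1$ is now known as the Forman--Ricci curvature. For a quasiconvex combinatorial $n$-manifold with $F_1\ge0$, he obtained $\beta_1\le n$ if $n\le3$. In higher dimensions, he needed an additional assumption, namely that the dual complex contains an $n$-simplex or an $n$-cube. This left the following problem open.
\begin{quote}
Does every quasiconvex combinatorial $n$-manifold with $F_1\ge0$ satisfy $\beta_1\le n$?
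\end{quote}

Forman curvature has since been studied on surfaces \cite{AHSZ,Bloch} and on convex polytopes \cite{DERS}, and Jost and M\"unch related it to Ollivier curvature \cite{JM}. There are also Betti number estimates for other discrete curvatures. Kempton, M\"unch and Yau proved a vanishing theorem under positive Bakry--\'Emery curvature \cite{KMY}. Hehl and M\"unch showed that non-negative Ollivier curvature implies $\beta_1\le\deg_{\min}/2$, and that $\beta_1=\deg_{\max}/2$ characterizes discrete tori \cite{HM}. Their bound is in terms of the vertex degree, which can be arbitrarily large on a manifold of fixed dimension. To our knowledge, Forman's bounds in terms of the dimension have not been improved.

In this paper, we answer the above question in the negative for all $n\ge4$. We then show that Bochner's theorem, including its equality case, is restored by assuming non-negative curvature up to the middle dimension, and that no shorter initial range of degrees suffices. For $n\le3$, this hypothesis involves only $F_1$, which explains why Forman's theorem stops at dimension three.

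\subsection{Main results}

All complexes are finite, connected, regular and quasiconvex, see Section~\ref{sec:setup}. We begin with the answer to the question.

\begin{theorem}\label{th:A}
Let $n\ge4$ and $k\ge3$. There is a closed cubical combinatorial $n$-manifold with unit weights which satisfies $F_1\ge0$, has fundamental group $\Z^k$, and is not aspherical.
\end{theorem}

We prove this as Theorem~\ref{th:cyclic}. Taking $k>n$ shows that Bochner's bound fails, and taking $k=n$ shows that torus rigidity fails too. Our main result is the following Bochner theorem, valid for arbitrary weights.

\begin{theorem}\label{th:B}
Let $X$ be a weighted complex homeomorphic to a closed $n$-manifold, $n\ge2$. If $F_p\ge0$ for $1\le p\le\lfloor n/2\rfloor$, then
\[
\beta_1(X)\le n,
\]
with equality if and only if $X$ is homeomorphic to the $n$-torus.
\end{theorem}

The estimate is Theorem~\ref{th:estimate}, which applies to every complex that embeds locally in $\R^n$. The equality case is Theorem~\ref{th:rigidity}, where we also identify the $(\lfloor n/2\rfloor+1)$-skeleton. The range of degrees is optimal.

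\begin{theorem}\label{th:C}
Let $k\ge n\ge4$. There is a closed cubical combinatorial $n$-manifold $X$ with unit weights such that
\[
F_p=0\quad\text{and}\quad\beta_p(X)=\binom kp\qquad\text{for }1\le p\le\lfloor n/2\rfloor-1.
\]
\end{theorem}

This is Theorem~\ref{th:optimal}. It relies on the centrally symmetric neighborly spheres of Jockusch \cite{Jockusch} and of Novik and Zheng \cite{NZ}.

\section{Setup and notation}\label{sec:setup}

We start with the combinatorial facts about cell complexes that we need. Afterwards, we recall Forman's curvature functions and his Bochner formula.

\subsection{Quasiconvex cell complexes}

Let $X$ be a finite connected regular CW complex, and let $X_p$ be its set of $p$-cells. Cells are closed. A \emph{facet} of a cell is a face of codimension one, and a \emph{ridge} is a face of codimension two. If $\sigma$ is a facet of $\tau$, we call $\tau$ a \emph{cofacet} of $\sigma$. The number of edges at a vertex $v$ is $\deg(v)$, and $\beta_p(X)=\dim H^p(X;\R)$.

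The order complex of the face poset triangulates $X$, and every proper face of a cell lies in a facet \cite{LW}. Moreover, every cell $\tau$ with $\dim\tau\ge2$ has the following two properties.
\begin{itemize}
\item[(R1)] Every ridge of $\tau$ lies in exactly two facets of $\tau$.
\item[(R2)] Let $\mathcal F$ be a non-empty set of facets of $\tau$ containing a vertex $v$. If every ridge containing $v$ lies in zero or two members of $\mathcal F$, then $\mathcal F$ consists of all facets containing $v$.
\end{itemize}
Property (R2) holds because the top local homology of the sphere $\partial\tau$ at $v$ with $\Z/2$ coefficients is $\Z/2$.

Following Forman, we call $X$ \emph{quasiconvex} if any two distinct cells with a common facet intersect exactly in this facet. We often use this in the following form.
\begin{itemize}
\item[(Q)] A cell is determined by one of its facets together with one of its faces not contained in that facet.
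\end{itemize}
Simplicial and polyhedral complexes are quasiconvex. From now on, a \emph{complex} is a finite connected quasiconvex regular CW complex.

\begin{lemma}\label{lem:count}
A face $\sigma$ of codimension $r\ge1$ in a cell $\tau$ lies in at least $r$ facets of $\tau$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. For $r\ge2$, choose a facet $\gamma\supset\sigma$. By induction, $\sigma$ lies in at least $r-1$ facets of $\gamma$. Each of these lies in a second facet of $\tau$ by (R1), and these second facets are distinct by (Q).
\end{proof}

\begin{definition}
A set $E$ of $p$ edges at a vertex $v$ \emph{spans} a $p$-cell $\tau$ if the map sending a face to its set of edges at $v$ is a poset isomorphism from the faces of $\tau$ containing $v$ onto the subsets of $E$.
\end{definition}

A set $E$ spans at most one cell. Indeed, for $p\ge2$, two such cells have at least two common facets by induction, so they coincide by (Q). We write $\cell E$ for this cell if it exists, with $\cell\emptyset=v$. We abbreviate $E\cup\{u\}$ and $E\setminus\{e\}$ by $E+u$ and $E-e$, and likewise for other sets.

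\subsection{Forman curvature}

A \emph{weighted complex} is a complex with a positive function $m$ on its cells. We orient the cells and denote the incidence numbers by $[\tau:\sigma]$. The space $\R^{X_p}$ of $p$-forms carries the inner product $\sum_\sigma\alpha(\sigma)\alpha'(\sigma)m(\sigma)$. The coboundary operator and its adjoint are
\[
\delta\alpha(\tau)=\sum_\sigma[\tau:\sigma]\,\alpha(\sigma),\qquad
\delta^*\alpha(\rho)=\sum_\sigma[\sigma:\rho]\,\frac{m(\sigma)}{m(\rho)}\,\alpha(\sigma).
\]
A form is \emph{harmonic} if $\delta\alpha=0$ and $\delta^*\alpha=0$, or equivalently, if it lies in the kernel of $\square=\delta^*\delta+\delta\delta^*$. The space of harmonic $p$-forms has dimension $\beta_p(X)$. In the orthonormal basis $1_\sigma/\sqrt{m(\sigma)}$, the matrix of $\square$ is
\begin{equation}\label{eq:matrix}
\square(\sigma,\sigma')=\sum_{\tau\in X_{p+1}}[\tau:\sigma][\tau:\sigma']\frac{m(\tau)}{\sqrt{m(\sigma)m(\sigma')}}
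+\sum_{\rho\in X_{p-1}}[\sigma:\rho][\sigma':\rho]\frac{\sqrt{m(\sigma)m(\sigma')}}{m(\rho)}.
\end{equation}
The \emph{Forman curvature} of a $p$-cell $\sigma$ is
\[
F_p(\sigma)=\square(\sigma,\sigma)-\sum_{\sigma'\ne\sigma}|\square(\sigma,\sigma')|.
\]
It does not depend on the orientations, and it is determined by the weighted $(p+1)$-skeleton. Up to a positive factor, it is the curvature of \cite{Forman03} for the weights $1/m$ on chains.

Two distinct $p$-cells are \emph{parallel} if they have a common facet or a common cofacet, but not both. For unit weights, one obtains
\begin{equation}\label{eq:unit}
F_p(\sigma)=\#\{\text{facets of }\sigma\}+\#\{\text{cofacets of }\sigma\}-\#\{\text{cells parallel to }\sigma\}.
\end{equation}

\begin{lemma}\label{lem:zero}
Let $\sigma\ne\sigma'$ be $p$-cells with $\square(\sigma,\sigma')=0$. Then they have a common facet $\rho$ if and only if they have a common cofacet $\tau$. In this case,
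\[
m(\rho)m(\tau)=m(\sigma)m(\sigma').
\]
\end{lemma}

\begin{proof}
By (Q), each of the two sums in \eqref{eq:matrix} has at most one non-zero term. Hence either both sums have none, or the two terms have the same absolute value.
\end{proof}

The curvature assumption enters only through the next lemma, which is Forman's Bochner argument \cite{Forman03}.

\begin{lemma}\label{lem:bochner}
Suppose $F_p\ge0$, and let $\alpha$ be a harmonic $p$-form. If $\square(\sigma,\sigma')\ne0$, then $\alpha(\sigma)=0$ if and only if $\alpha(\sigma')=0$.
\end{lemma}

\begin{proof}
With $a=\sqrt m\,\alpha$, we have
\[
0=\sum_{\sigma,\sigma'}\square(\sigma,\sigma')a(\sigma)a(\sigma')
=\sum_\sigma F_p(\sigma)a(\sigma)^2+\frac12\sum_{\sigma\ne\sigma'}|\square(\sigma,\sigma')|\Big(a(\sigma)+\sgn(\square(\sigma,\sigma'))\,a(\sigma')\Big)^2.
\]
All terms on the right are non-negative, so they all vanish.
\end{proof}

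\section{Betti number estimates in terms of the dimension}

The proof of the estimate has three steps. First, we use the harmonic one-forms to color the edges with $\beta_1(X)$ colors. Second, we show that edges of distinct colors span cubes. This goes by induction: the cubes of dimension $p$ support products of the one-forms, these products are harmonic, and $F_p\ge0$ then forces cubes of dimension $p+1$ to exist. Third, we show that too many such cubes cannot meet at a point of $\R^n$.

Throughout this section, $X$ is a weighted complex with $F_1\ge0$, and $k=\beta_1(X)$.

\subsection{Harmonic one-forms color the edges}

Consider the graph on $X_1$ in which distinct $e,e'$ are adjacent if $\square(e,e')\ne0$. The matrix $\square$ is block diagonal with respect to its components, so the restriction of a harmonic form to a component is harmonic. By Lemma~\ref{lem:bochner}, such a restriction vanishes either everywhere or nowhere on the component. Hence each component supports a space of harmonic forms of dimension at most one.

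It follows that the harmonic one-forms have a basis $\omega_1,\dots,\omega_k$ with pairwise disjoint supports. An edge $e$ has \emph{color} $i$ if $\omega_i(e)\ne0$, and it is \emph{uncolored} if there is no such $i$. We orient every edge of color $i$ so that $\omega_i(e)>0$.

The following lemma is a form of Forman's unique continuation theorem \cite{Forman03}. An analogue for Ollivier curvature is proved in \cite{HM}.

\begin{lemma}\label{lem:everywhere}
Every vertex has an incoming and an outgoing edge of each color.
\end{lemma}

\begin{proof}
Let $e$ be an edge of color $i$ at a vertex $v$, and let $u$ be an edge joining $v$ to $x$. We claim that $x$ lies on an edge of color $i$. We may assume that $u$ does not have color $i$. By Lemmas~\ref{lem:bochner} and~\ref{lem:zero}, the edges $e$ and $u$ lie in a $2$-cell $\tau$. Let $u'$ be the second edge of $\tau$ at $x$. If $\tau$ is a triangle, then $\delta\omega_i(\tau)=0$ gives $\omega_i(u')\ne0$. Otherwise, $e$ and $u'$ are disjoint, and $\omega_i(u')\ne0$ by the same two lemmas. This proves the claim.

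As $X$ is connected, every vertex lies on an edge of color $i$. Both directions occur because $\delta^*\omega_i=0$.
\end{proof}

Since a cell $\tau$ is a ball, there is a function $f_i$ on its vertices with $\delta f_i=\omega_i$ on $\tau$. We call $f_i$ a \emph{potential} on $\tau$. It changes along an edge if and only if this edge has color $i$.

\subsection{Edges of distinct colors span cubes}

We now introduce the cells on which the products of the $\omega_i$ live.

\begin{definition}
Let $I\subseteq\{1,\dots,k\}$. A cell is an \emph{$I$-cube} if its face poset is isomorphic to that of $[0,1]^I$ in such a way that the edges in direction $i$ have color $i$. In particular, vertices are $\emptyset$-cubes.
\end{definition}

Let $Q$ be an $I$-cube. Applying $\delta\omega_i=0$ to its squares, we see that all its edges of color $i$ point the same way and carry the same value $\ell_i(Q)>0$ of $\omega_i$. Hence there is a unique such isomorphism for which all edges point in the increasing direction, and it is compatible with passing to faces. We give $Q$ the product orientation. The incidence number of $Q$ with its facet $\{x_i=1\}$ is then
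\[
\varepsilon(I,i)=(-1)^{\#\{l\in I\,:\,l<i\}},
\]
and the one with $\{x_i=0\}$ is $-\varepsilon(I,i)$. We define an $|I|$-form by
\[
\omega_I(\sigma)=\begin{cases}\prod_{i\in I}\ell_i(\sigma)&\text{if $\sigma$ is an $I$-cube},\\0&\text{otherwise}.\end{cases}
\]
Our induction concerns the following property.
\begin{itemize}
\item[$(S_p)$] If $|I|=p$, if $Q$ is an $I$-cube, and if $\gamma$ is a $p$-cell which is not an $I$-cube, then $\square(Q,\gamma)=0$.
\end{itemize}
By Lemma~\ref{lem:zero}, it implies that $Q$ and $\gamma$ have a common facet if and only if they have a common cofacet.

\begin{lemma}\label{lem:span}
Let $p\ge0$ and assume $(S_1),\dots,(S_p)$. Let $E$ be a set of $p$ edges at $v$ with distinct colors, forming the set $I$. Let $u$ be an edge at $v$ which is uncolored or has a color $j\notin I$. Then,
\begin{enumerate}[(i)]
\item $E+u$ spans a cell,
\item if $u$ has color $j$, this cell is an $(I+j)$-cube.
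\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Let $p\ge1$.

(i) By induction, $Q=\cell E$ exists and is an $I$-cube, and $\gamma_e=\cell{E-e+u}$ exists for every $e\in E$. The cell $\gamma_e$ is not an $I$-cube, and it shares the facet $\cell{E-e}$ with $Q$. Applying $(S_p)$ for one choice of $e$, we find a $(p+1)$-cell $\tau$ containing $Q$ and $u$.

We claim that every $\gamma_e$ is a facet of $\tau$. Let $\gamma$ be a facet of $\tau$ containing $u$. It is not an $I$-cube, so by $(S_p)$ it shares a facet with $Q$. By quasiconvexity, this facet is $\gamma\cap Q$. It therefore contains $v$, and so it equals $\cell{E-e}$ for some $e\in E$. Now (Q) gives $\gamma=\gamma_e$. By Lemma~\ref{lem:count}, at least $p$ facets of $\tau$ contain $u$, so all $p$ cells $\gamma_e$ occur. This proves the claim.

Thus the cells $\cell{E+u-a}$ with $a\in E+u$ are facets of $\tau$. Their facets at $v$ are the cells $\cell{E+u-a-b}$, and each of those lies in exactly two of them. By (R2), $\tau$ has no other facet containing $v$. Hence $\tau=\cell{E+u}$.

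(ii) Let $J=I+j$. First suppose $p=1$, so that $\tau$ is a polygon with adjacent edges of colors $i\ne j$. By $(S_1)$, an edge of $\tau$ disjoint from a colored edge of $\tau$ has the same color. If $\tau$ had five or more sides, all of them would have the same color, as the complement of such a cycle is connected. If $\tau$ were a triangle, then $\delta\omega_i(\tau)=\delta\omega_j(\tau)=0$ would force its third side to have both colors. So $\tau$ is a quadrilateral whose opposite sides have equal colors, that is, a $J$-cube.

Now suppose $p\ge2$. Call a vertex $x$ of $\tau$ \emph{good} if $\tau$ is spanned by edges at $x$, one of each color in $J$. The vertex $v$ is good. By induction, all proper faces of $\tau$ at a good vertex are cubes with the corresponding colors.

Let $x$ be good, and let $y$ be joined to $x$ by an edge of $\tau$ of color $i$. Choose $l\in J-i$. The $(J-l)$-cube $Q'\subset\tau$ at $x$ contains $y$, and the $\{i,l\}$-square of $\tau$ at $x$ contains an edge $u'$ of color $l$ at $y$. By (i), the edges of $Q'$ at $y$ together with $u'$ span a $(p+1)$-cell. It contains $Q'$ and $u'$, so it equals $\tau$ by (Q). Hence $y$ is good, and by connectedness, all vertices of $\tau$ are good.

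For $i\in J$, let $s_i$ be the involution of the vertices of $\tau$ that exchanges the endpoints of each edge of color $i$. These involutions commute, since any two edges of $\tau$ at a vertex span a square with alternating colors. The resulting action of $(\Z/2)^J$ is transitive by connectedness. It is free, because $s_i$ changes the potential $f_i$ at every vertex and preserves all other potentials. The faces at a vertex $x$ correspond to the subsets $J'\subseteq J$, and their vertex sets are the orbits of $x$ under $(\Z/2)^{J'}$. Therefore, $\tau$ is a $J$-cube.
\end{proof}

We also need to know that there is no other way of extending a cube by a new color.

\begin{lemma}\label{lem:recognize}
Let $p\ge0$ and assume $(S_1),\dots,(S_p)$. If a $(p+1)$-cell $\tau$ has an $I$-cube $Q$ as a facet and contains an edge of color $j\notin I$, then $\tau$ is an $(I+j)$-cube.
\end{lemma}

\begin{proof}
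This is trivial for $p=0$. For $p\ge1$, let $\gamma$ be a facet of $\tau$ containing an edge of color $j$. By $(S_p)$, it shares a facet $R$ with $Q$, and $R$ is an $(I-i)$-cube for some $i\in I$. By induction, $\gamma$ is an $(I-i+j)$-cube. So it contains an edge $u$ of color $j$ at a vertex of $R$. By Lemma~\ref{lem:span}, some $(I+j)$-cube contains $Q$ and $u$, and this cube equals $\tau$ by (Q).
\end{proof}

\subsection{Products of harmonic one-forms are harmonic}

The next lemma closes the induction. It needs no assumption on the weights, because the properties $(S_p)$ force them to be multiplicative on the cubes.

\begin{lemma}\label{lem:harmonic}
Let $p\ge1$. Assume $(S_1),\dots,(S_p)$, and assume that $\delta\omega_I=0$ whenever $|I|=p$. Then $\omega_J$ is harmonic whenever $|J|=p+1$.
\end{lemma}

\begin{proof}
We first show $\delta\omega_J=0$. Let $j=\min J$ and $I=J-j$. Let $\eta$ be a $(p+2)$-cell, and let $f_j$ be a potential on $\eta$. It is constant on every $I$-cube in $\eta$, so $\theta=f_j\omega_I$ is a well-defined $p$-form on $\eta$. Let $\tau$ be a facet of $\eta$.

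If $\tau$ is a $J$-cube, exactly two of its facets are $I$-cubes. The form $\omega_I$ has the same value on both, while the values of $f_j$ differ by $\ell_j(\tau)$. As $\varepsilon(J,j)=1$, we get $\delta\theta(\tau)=\omega_J(\tau)$.

If $\tau$ is not a $J$-cube, then by Lemma~\ref{lem:recognize}, it has no $I$-cube as a facet or it has no edge of color $j$. In the first case, $\delta\theta(\tau)=0$. In the second case, $f_j$ is constant on $\tau$, and $\delta\theta(\tau)=f_j\,\delta\omega_I(\tau)=0$.

Hence $\omega_J=\delta\theta$ on $\eta$, which gives $\delta\omega_J(\eta)=0$.

Next, we show $\delta^*\omega_J(R)=0$ for every $p$-cell $R$. This is trivial unless $R$ is a $(J-i)$-cube for some $i\in J$. In that case, fix a vertex $v$ of $R$ and write $R=\cell E$ with edges at $v$. By Lemma~\ref{lem:span}, the $J$-cubes containing $R$ are the cells $\tau_u=\cell{E+u}$, where $u$ runs through the edges of color $i$ at $v$. For $e\in E$, property $(S_p)$ and Lemma~\ref{lem:zero}, applied to $\cell E$ and $\cell{E-e+u}$, give
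\[
\frac{m(\cell{E+u})}{m(\cell E)}=\frac{m(\cell{E-e+u})}{m(\cell{E-e})}.
\]
Removing the remaining edges of $E$ one at a time and using $(S_{p-1}),\dots,(S_1)$, we obtain $m(\tau_u)/m(R)=m(u)/m(v)$. Moreover, $[\tau_u:R]=\varepsilon(J,i)[u:v]$ and $\omega_J(\tau_u)=\omega_{J-i}(R)\,\omega_i(u)$. Therefore,
\[
\delta^*\omega_J(R)=\varepsilon(J,i)\,\omega_{J-i}(R)\sum_u[u:v]\frac{m(u)}{m(v)}\omega_i(u)
=\varepsilon(J,i)\,\omega_{J-i}(R)\,\delta^*\omega_i(v)=0.\qedhere
\]
\end{proof}

We collect the consequences, which hold whether or not $X$ is a manifold.

\begin{theorem}\label{th:structure}
Let $q\ge1$, and let $X$ be a weighted complex with $F_p\ge0$ for $1\le p\le q$. Then $(S_1),\dots,(S_q)$ hold, so that Lemmas~\ref{lem:span} and~\ref{lem:recognize} apply for all $p\le q$. Moreover,
\[
\beta_p(X)\ge\binom{\beta_1(X)}p\qquad\text{for }1\le p\le q+1.
\]
\end{theorem}

\begin{proof}
The forms $\omega_{\{i\}}=\omega_i$ are harmonic. Let $p\le q$, and suppose that $\omega_I$ is harmonic for $1\le|I|\le p$. The support of $\omega_I$ is exactly the set of $I$-cubes, so Lemma~\ref{lem:bochner} gives $(S_1),\dots,(S_p)$. By Lemma~\ref{lem:harmonic}, $\omega_J$ is harmonic for $|J|=p+1$.

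By induction, $(S_1),\dots,(S_q)$ hold, and $\omega_I$ is harmonic for $1\le|I|\le q+1$. These forms are non-zero by Lemmas~\ref{lem:everywhere} and~\ref{lem:span}, and they have disjoint supports. This gives the inequality.
\end{proof}

\subsection{An obstruction to embedding}

The dimension of the manifold enters through the following lemma. It is a version of the non-embedding theorems of van Kampen, Flores and Gr\"unbaum, see \cite{Grunbaum,Matousek}. We include the short reduction to the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:BU}
Let $n\ge2$. Let $\Sigma$ be the set of vectors in $\R^{n-1}$ with at most $\lfloor n/2\rfloor$ non-zero entries, and let $Y$ be the set of vectors in $[0,\infty)^3$ with at most one non-zero entry. Then no neighborhood of the origin in $\Sigma\times Y$ admits a continuous injective map to $\R^n$.
\end{lemma}

\begin{proof}
Let $Z_N\subset\R^{N+1}$ be the $N$-dimensional space of vectors with sum zero. For $z\in Z_N$, let $\med(z)$ be the median of the entries, taken as the mean of the two middle entries if $N+1$ is even. Define $a(z)_i=\max\{z_i-\med(z),0\}$. The map $a$ is continuous, and $a(z)$ has at most $\lfloor(N+1)/2\rfloor$ non-zero entries. In particular, $a(Z_2)\subseteq Y$. Since $a(z)_i-a(-z)_i=z_i-\med(z)$, we have $a(z)\ne a(-z)$ for $z\ne0$.

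For $y=(y_0,\dots,y_{n-1})$ with $\min_iy_i=0$, put $c_j=\min\{y_0,\dots,y_j\}$ and define $b(y)\in\R^{n-1}$ by
\[
b(y)_j=y_j-c_{j-1},\qquad j=1,\dots,n-1.
\]
The map $b$ is continuous. It is injective, since $c_{n-1}=0$ and $c_j=c_{j-1}+\min\{b(y)_j,0\}$ recover all $c_j$, and hence $y$, from $b(y)$. If $r$ is the first index with $y_r=0$, then $y_0,\dots,y_{r-1}$ are non-zero and $b(y)_j=y_j$ for $j>r$. So $b$ does not increase the number of non-zero entries.

It follows that $g(z,z')=(b(a(z)),a(z'))$ is a continuous map from $Z_{n-1}\times Z_2\cong\R^{n+1}$ to $\Sigma\times Y$, with $g(0)=0$ and $g(w)\ne g(-w)$ for $w\ne0$. Suppose an injective map as in the statement exists. Composing it with $g$ on a small sphere gives a continuous map $S^n\to\R^n$ that separates all antipodal pairs. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\subsection{The Betti number estimate}

We can now prove the first half of Theorem~\ref{th:B}. The statement below also covers manifolds with boundary.

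\begin{theorem}\label{th:estimate}
Let $n\ge2$, and let $X$ be a weighted complex in which every vertex has a neighborhood that embeds in $\R^n$. If $F_p\ge0$ for $1\le p\le\lfloor n/2\rfloor$, then
\[
\beta_1(X)\le n.
\]
If equality holds, every vertex has exactly one incoming and one outgoing edge of each color, and no edge is uncolored.
\end{theorem}

\begin{proof}
Let $q=\lfloor n/2\rfloor$ and suppose $k=\beta_1(X)\ge n$. By Lemma~\ref{lem:everywhere}, every vertex has at least $2k$ colored edges. So both assertions follow once we show $\deg(v)\le2n$ for every vertex $v$.

Suppose $\deg(v)>2n$. Choose two edges $e_i^+,e_i^-$ of color $i$ at $v$ for $i=1,\dots,n$, and one further edge $u_1$ at $v$. After renumbering the first $n$ colors, $u_1$ has none of the colors $1,\dots,n-1$. Put $u_2=e_n^+$ and $u_3=e_n^-$.

Let $K$ be the simplicial complex whose faces consist of at most $q$ of the edges $e_1^\pm,\dots,e_{n-1}^\pm$, with distinct colors, together with at most one of $u_1,u_2,u_3$. By Theorem~\ref{th:structure} and Lemma~\ref{lem:span}, every face $E$ of $K$ spans a cell. The map $E\mapsto\cell E$ is injective, preserves inclusions, and sends the empty face to $v$. Passing to order complexes, we obtain an embedding of the cone over $K$ into $X$ that sends the apex to $v$.

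Identify $e_i^\pm$ with the signed standard basis vectors of $\R^{n-1}$, and $u_1,u_2,u_3$ with the standard basis of $\R^3$. The cone over $K$ then becomes the set of points of $\Sigma\times Y$ with $\ell^1$-norm at most one. As a neighborhood of $v$ embeds in $\R^n$, this contradicts Lemma~\ref{lem:BU}.
\end{proof}

\section{Rigidity of the Betti number estimate}

In this section, we treat the case $\beta_1(X)=n$. We first determine the cells up to dimension $\lfloor n/2\rfloor+1$, and then use Poincar\'e duality to control the rest. Shifts along a basis of harmonic one-forms with disjoint supports, as used below, also appear in the rigidity theorem for graphs in \cite{HM}.

\subsection{Low-dimensional cells are cubes}

\begin{lemma}\label{lem:allcubes}
Suppose that equality holds in Theorem~\ref{th:estimate}. Then every cell of dimension at most $\lfloor n/2\rfloor+1$ is an $I$-cube for some $I$.
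\end{lemma}

\begin{proof}
All edges are colored, so the claim holds up to dimension one. Let $1\le p\le\lfloor n/2\rfloor$, assume the claim for $p$-cells, and let $\tau$ be a $(p+1)$-cell. Let $I$ be the color set of one of its facets. If $\tau$ has an edge with a color outside $I$, we are done by Lemma~\ref{lem:recognize}.

Otherwise, all facets of $\tau$ are $I$-cubes. Choose a vertex $v$ of $\tau$ maximizing the sum of the potentials $f_i$, $i\in I$. All edges of $\tau$ at $v$ are incoming, so there are at most $p$ of them. Every facet of $\tau$ at $v$ is spanned by $p$ of these edges, so there is at most one such facet. This contradicts Lemma~\ref{lem:count}.
\end{proof}

\subsection{Characterization of equality}

The following theorem completes the proof of Theorem~\ref{th:B}.

\begin{theorem}\label{th:rigidity}
Let $X$ be a weighted complex homeomorphic to a closed $n$-manifold, $n\ge2$. Put $q=\lfloor n/2\rfloor$, and assume $F_p\ge0$ for $1\le p\le q$. Then the following conditions are equivalent.
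\begin{enumerate}[(i)]
\item $\beta_1(X)=n$.
\item The $(q+1)$-skeleton of the universal cover of $X$ is isomorphic to the $(q+1)$-skeleton of the standard cubulation of $\R^n$, with the deck group acting by translations.
\item $X$ is homeomorphic to the $n$-torus.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. For a vertex $v$, let $t_i(v)$ be the endpoint of its outgoing edge of color $i$. By Theorem~\ref{th:estimate}, each $t_i$ is a permutation of $X_0$. These permutations commute, since the outgoing edges of colors $i\ne j$ span an $\{i,j\}$-cube.

Let $S$ be the $(q+1)$-skeleton of the standard cubulation, and fix $v_0\in X_0$. We map the cube $a+[0,1]^I$ of $S$, where $a\in\Z^n$, to the $I$-cube spanned by outgoing edges at $t_1^{a_1}\cdots t_n^{a_n}(v_0)$. This map is an isomorphism on the face poset of each cube. By Lemmas~\ref{lem:span} and~\ref{lem:allcubes}, the cells of dimension at most $q+1$ at a vertex of $X$ correspond to the sets of at most $q+1$ edges with distinct colors, exactly as in $S$. Hence we obtain a covering map from $S$ onto the $(q+1)$-skeleton of $X$.

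As $q+1\ge2$, the complex $S$ is simply connected and is the $(q+1)$-skeleton of the universal cover $\widetilde X$. Deck transformations preserve the colors and directions of the edges, so they are translations.

$(ii)\Rightarrow(iii)$. The deck group is a cocompact subgroup of $\Z^n$, so $\pi_1(X)\cong\Z^n$. In degrees at most $q$, homology and compactly supported cohomology depend only on the $(q+1)$-skeleton. Comparing with $\R^n$ and using $q<n$, we get
\[
H_j(\widetilde X;\Z)=0\quad(1\le j\le q),\qquad H_c^j(\widetilde X;\Z)=0\quad(0\le j\le q).
\]
By Poincar\'e duality, $H_j(\widetilde X;\Z)=0$ also for $j\ge n-q$. Since $n-q\le q+1$, the simply connected complex $\widetilde X$ is acyclic, and thus contractible. So $X$ is homotopy equivalent to the $n$-torus.

A closed manifold homotopy equivalent to a torus is homeomorphic to it. This is classical for $n=2$, and follows from \cite{Waldhausen} and the Poincar\'e conjecture \cite{MT} for $n=3$. See \cite{FQ} for $n=4$ and \cite{HW,KS} for $n\ge5$.

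$(iii)\Rightarrow(i)$ is clear.
\end{proof}

\section{Examples}

In this section, we prove Theorems~\ref{th:A} and~\ref{th:C}. All weights are equal to one. The examples are manifolds that share a low-dimensional skeleton with a product of circles and intervals of much larger dimension.

\subsection{Cubical manifolds from simplicial spheres}

Let $L$ be a simplicial complex with vertex set $V$. The \emph{real moment-angle complex} $R_L$ is the union of those faces of $[0,1]^V$ whose set of free coordinates is a face of $L$, see \cite{BP}. It is a connected subcomplex of a cube, so it is regular and quasiconvex. All its vertex links are isomorphic to $L$. Hence $R_L$ is a closed combinatorial $n$-manifold if $L$ is a combinatorial $(n-1)$-sphere.

Let $C$ be the boundary of the unit square. Then $C^k$ is a cubical $k$-torus, and it equals $R_L$ for the boundary $L$ of the $k$-dimensional cross-polytope. Every facet and every cofacet of a cell of $C^k$ accounts for exactly one parallel cell. By \eqref{eq:unit}, all curvature functions of $C^k$ vanish.

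\begin{lemma}\label{lem:matching}
Suppose that exactly $k$ pairs of vertices of $L$ are not edges, and that these pairs are disjoint. Then $R_L$ satisfies $F_1\ge0$ and $\pi_1(R_L)\cong\Z^k$.
\end{lemma}

\begin{proof}
The complex $R_L$ has the same $2$-skeleton as $C^k\times[0,1]^{|V|-2k}$, which gives the fundamental group. Every square containing an edge $e$ contributes one parallel edge. There are two further parallel edges if $e$ points along a factor $C$, and none otherwise. By \eqref{eq:unit}, $F_1(e)\in\{0,2\}$.
\end{proof}

\subsection{Non-negative Ricci curvature does not bound the Betti number}

We obtain suitable spheres from cyclic polytopes by bistellar moves.

\begin{theorem}\label{th:cyclic}
Let $n\ge4$ and $k\ge3$. There is a closed cubical combinatorial $n$-manifold which satisfies $F_1\ge0$, has fundamental group $\Z^k$, and is not aspherical.
\end{theorem}

\begin{proof}
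We first treat $n=4$, where we allow all $k\ge2$. Let $N=5k$. The boundary of the cyclic $4$-polytope with vertex set $\Z/N$ is a combinatorial $3$-sphere whose facets are the four-element sets $\{a,a+1,b,b+1\}$. Any two vertices form an edge. The edge $\{i,i+2\}$ lies in exactly three facets, namely
\[
\{i-1,i,i+1,i+2\},\qquad\{i-1,i,i+2,i+3\},\qquad\{i,i+1,i+2,i+3\}.
\]
The set $T=\{i-1,i+1,i+3\}$ is not a face, since it contains no two consecutive vertices. So replacing these three facets by $T\cup\{i\}$ and $T\cup\{i+2\}$ is a bistellar move. It gives a combinatorial $3$-sphere, and the only edge it removes is $\{i,i+2\}$.

We perform this move for $i=0,5,\dots,5(k-1)$. The vertex sets involved are disjoint, so the moves do not interfere. The resulting sphere $L$ satisfies the hypothesis of Lemma~\ref{lem:matching}. Thus $M_k=R_L$ is a closed $4$-manifold with $F_1\ge0$ and $\pi_1(M_k)\cong\Z^k$.

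Let $n_j$ be the number of $j$-faces of $L$. Then $n_1=\binom N2-k$, $n_2=2n_3$ and $n_3=n_1-N$. Each $j$-face gives $2^{N-j-1}$ cubes of dimension $j+1$, so
\[
\chi(M_k)=2^{N-4}(16-8N+4n_1-2n_2+n_3)=2^{N-5}(k-1)(25k-32)>0.
\]
An aspherical complex with fundamental group $\Z^k$ is homotopy equivalent to a torus and has Euler characteristic zero. So $M_k$ is not aspherical.

For $n\ge5$, replace $L$ by its join with the boundary of an $(n-4)$-simplex. This replaces $M_k$ by $M_k\times S^{n-4}$, which retracts onto $M_k$ and hence is not aspherical. The join has no new missing edge if $n\ge6$. If $n=5$, it has one, disjoint from the others, and we start from $M_{k-1}$ instead. In both cases, Lemma~\ref{lem:matching} applies.
\end{proof}

\subsection{The middle dimension is optimal}

For higher degrees, we use the following result. It is due to Jockusch \cite{Jockusch} for $n=4$, and to Novik and Zheng \cite{NZ} in general.

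\begin{theorem}[\cite{Jockusch,NZ}]\label{th:NZ}
For all $k\ge n\ge4$, the boundary of the $k$-dimensional cross-polytope has a subcomplex which is a combinatorial $(n-1)$-sphere and contains every face with at most $\lfloor n/2\rfloor$ vertices.
\end{theorem}

\begin{theorem}\label{th:optimal}
Let $k\ge n\ge4$. There is a closed cubical combinatorial $n$-manifold $X$ with $F_p=0$ and $\beta_p(X)=\binom kp$ for $1\le p\le\lfloor n/2\rfloor-1$.
\end{theorem}

\begin{proof}
Let $L$ be the sphere from Theorem~\ref{th:NZ}, and let $X=R_L$. Then $X$ is a closed combinatorial $n$-manifold with the same $\lfloor n/2\rfloor$-skeleton as the torus $C^k$. Both $F_p$ and $\beta_p$ are determined by the $(p+1)$-skeleton. For $p\le\lfloor n/2\rfloor-1$, they therefore agree with those of $C^k$.
\end{proof}

For $k>n$, these manifolds satisfy all curvature hypotheses of Theorem~\ref{th:B} except the one in degree $\lfloor n/2\rfloor$, and they violate its conclusion.

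\begin{remark}
The manifolds in Theorem~\ref{th:optimal} have the same $2$-skeleton as $C^k$. Hence, in dimension $n\ge4$, Bochner's bound fails for every notion of Ricci curvature that depends only on the $2$-skeleton and is non-negative on the tori $C^k$.
\end{remark}

\end{document}
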